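\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator\id{id}
\DeclareMathOperator\Lin{Lin}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\SP{Sp}
\DeclareMathOperator\SU{SU}
\DeclareMathOperator\U{U}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\de{{\rm d}}
\newcommand\e{\varepsilon}
\newcommand\x{\times}
\newcommand\ox{\otimes}
\newcommand\la{\triangleright}
\newcommand\ra{\triangleleft}

\newcommand\dC{{\mathbf C}}
\newcommand\dR{{\mathbf R}}

\newcommand\cA{{\mathcal A}}
\newcommand\tA{\widetilde{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cU{{\mathcal U}}
\newcommand\cX{{\mathcal X}}
\newcommand\fg{{\mathfrak g}}

\begin{document}

\title{Construction and Classification of Covariant Differential Calculi
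on Quantum Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\small {\bf Abstract.} All finite-dimensional covariant first order
differential calculi on Letzter's compact quantum symmetric spaces are
determined, for every type and rank and every $0<q<1$. They are inner, and
they are direct sums of irreducible calculi given by a twisted form of
Hermisson's $r$-form construction. The two hypotheses of that construction
are settled as well. The first holds for every coideal $*$-subalgebra of a
$q$-deformed compact semisimple group. The second, the invertibility of a
matrix, follows on quantum symmetric spaces from the positivity of the
$r$-form. This covers the five series of spaces which Hermisson left open.

}

\section{Introduction}

Hermisson \cite{He1} obtained covariant differential calculi on a quantum
homogeneous space $\cX$ from a universal $r$-form, under two hypotheses:
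$\cX$ has to be closed under the inversion of matrices, and a certain
numerical matrix $\chi$ has to be invertible. He decided the second
condition for the quantum sphere and for two of the seven series of quantum
symmetric spaces of Noumi, Dijkhuizen and Sugitani (cf.~\cite{Di,NS}), in
each case for one comodule. Complete lists of finite-dimensional calculi are
by now available for quantum groups in the bicovariant case
(cf.~\cite{BS,HS}) and, through work of Heckenberger and Kolb, for the
irreducible quantum flag manifolds \cite{HK3} and the Podle\'s spheres
\cite{HK2} (see also \cite{He2,BO}). The paper \cite{HK2} is the closest
predecessor of the present one. For Letzter's quantum symmetric spaces
(cf.~\cite{Le1,Le2}) we know of no classification beyond the sphere and the
group case.

We show that on all these spaces, taken in their compact real form with
$0<q<1$, Hermisson's construction works for every finite-dimensional
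subcomodule not containing $1$, and that a twisted form of it yields all
finite-dimensional covariant calculi. For the standard parameters the answer
is as follows: if $\Sigma$ is the restricted root system, the calculi
correspond to the finite sets of pairs $(\nu,\lambda)\neq(1,0)$, where $\nu$
is a character of $P(\Sigma)/Q(\Sigma)$ and $\lambda$ a spherical weight.

Section \ref{facts} fixes the notation and states the results we quote.
Section \ref{constr} settles Hermisson's hypotheses (Theorem \ref{thpos}).
Section \ref{class} contains the classification (Theorem \ref{thmain}) and
its evaluation for the examples. As in \cite{HK2,HK3} we determine the
locally finite part of the dual of $\cX$. We do so without generators and
relations for $\cX$, by passing to modules over the quantized enveloping
algebra.

\section{Definitions and known facts}
\label{facts}

Throughout, $0<q<1$ and $\fg$ is a complex semisimple Lie algebra with simple
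roots $\alpha_i$, root lattice $Q$, weight lattice $P$ and dominant weights
$P^+$. We use Sweedler's notation, write $V'$ for the dual of a vector space
$V$, and put $\cX^+=\cX\cap\ker\e$, $\cB^+=\cB\cap\ker\e$ for the coideal
subalgebras $\cX$, $\cB$ below.

Let $\cU=U_q(\fg)$ have the generators $E_i$, $F_i$, $K_\mu$ ($\mu\in P$) and
the relations of \cite{Ja}, with $K_i=K_{\alpha_i}$ and
$q_i=q^{(\alpha_i,\alpha_i)/2}$. It is a pointed Hopf $*$-algebra whose
grouplike elements are the $K_\mu=K_\mu^*$, and
\begin{gather*}
\Delta(E_i)=E_i\ox1+K_i\ox E_i,\qquad
\Delta(F_i)=F_i\ox K_i^{-1}+1\ox F_i,\\
E_i^*=F_iK_i,\qquad F_i^*=K_i^{-1}E_i .
\end{gather*}
The $E_i$ generate $\cU^+$ and the $F_i$ generate $\cU^-$; adjoining the
$K_\mu$ gives $\cU^{\geq0}$ and $\cU^{\leq0}$. The simple module $V(\lambda)$
of highest weight $\lambda\in P^+$ is a $*$-representation; its dual is
$V(\lambda^*)$. Its matrix coefficients $c_{f,v}:u\mapsto f(uv)$ span a space
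$\cH_\lambda$, and $\cH=\bigoplus_\lambda\cH_\lambda$ is a Hopf $*$-algebra
with $\langle u,a^*\rangle=\overline{\langle S(u)^*,a\rangle}$. We set
$u\la a=a_{(1)}\langle u,a_{(2)}\rangle$ and
$a\ra u=\langle u,a_{(1)}\rangle a_{(2)}$. The left coideals of $\cH$, also
called subcomodules, are the submodules for $\ra$.

The Drinfeld pairing $\tau:\cU^{\geq0}\x\cU^{\leq0}\to\dC$ is nondegenerate,
pairs only opposite weights, and satisfies, for $e\in\cU^+$ and $f\in\cU^-$,
\begin{gather*}
\tau(uu',y)=\tau(u,y_{(2)})\,\tau(u',y_{(1)}),\qquad
\tau(u,yy')=\tau(u_{(1)},y)\,\tau(u_{(2)},y'),\\
\tau(E_i,F_j)=\delta_{ij}/(q_i^{-1}-q_i),\qquad
\tau(eK_\mu,fK_{\mu'})=q^{-(\mu,\mu')}\,\tau(e,f).
\end{gather*}
The equation $\tau(u,\ell(a))=\langle u,a\rangle$, $u\in\cU^{\geq0}$, defines
an algebra homomorphism $\ell:\cH\to\cU^{\leq0}$. Its kernel is the
annihilator of $\cU^{\geq0}$, and
\begin{equation}
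\label{ell}
\Delta(\ell(a))=\ell(a_{(2)})\ox\ell(a_{(1)}),\qquad
\ell(u_{(1)}\la a)\,u_{(2)}=u_{(1)}\,\ell(a\ra u_{(2)})
\end{equation}
for all $u\in\cU$. Indeed, $\ell(a)=(a\ox\id)(R)$ for the universal
$R$-matrix, and the second equation expresses
$R\,\Delta(u)=\Delta^{\rm op}(u)\,R$. The standard universal $r$-form of $\cH$
is
\begin{equation}
\label{rform}
r(b\ox a)=\langle S^{-1}(\ell(a)),b\rangle .
\end{equation}
For all this cf.~\cite{Ja,KS,VY} and \cite{DM} Sect.~1.

Let $Z$ be the group of algebra homomorphisms $t:\cU\to\dC$. These vanish on
$E_i$ and $F_i$, and $\mu\mapsto t(K_\mu)$ identifies $Z$ with the character
group of the finite group $P/2Q$. Each $t\in Z$ defines algebra automorphisms
\begin{gather*}
\rho_t(u)=t(u_{(1)})\,u_{(2)},\qquad
\sigma_t(u)=t(u_{(1)})\,u_{(2)}\,t^{-1}(u_{(3)}),\\
\nu_t(a)=a_{(1)}\,t(\ell(a_{(2)}))
\end{gather*}
of $\cU$ and $\cH$, with $\rho_t\circ\ell=\ell\circ\nu_t$. The map $\sigma_t$
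multiplies elements of weight $\gamma$ by $t(K_\gamma)$, and $\nu_t$
multiplies $c_{f,v}$ by $t(K_{-\mu})$ if $v$ has weight $\mu$. Let
$V(\lambda)^t$ be $V(\lambda)$ with $u$ acting as $\rho_t(u)$. Every
finite-dimensional $\cU$-module is a direct sum of such modules
(cf.~\cite{Ja,VY}).

Let $\cX\subset\cH$ be a subalgebra and left coideal. A \emph{calculus} on
$\cX$ will mean an isomorphism class of covariant first order differential
calculi. It is given by an $\cX$-bimodule $\Gamma$ and a derivation
$\de:\cX\to\Gamma$ such that the $a\,\de b$ span $\Gamma$ and
$a\,\de b\mapsto a_{(1)}b_{(1)}\ox a_{(2)}\,\de b_{(2)}$ is well-defined. Its
\emph{dimension} is $\dim\Gamma/\cX^+\Gamma$, which is finite whenever
$\Gamma$ is a finitely generated left module. Its \emph{tangent space}
$T_\Gamma\subset\cX'$ consists of the functionals $g\circ\de$ with
$g\in(\Gamma/\cX^+\Gamma)'$. An endomorphism of $\cX$ is \emph{covariant} if
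it is a comodule map. The following result is proved in \cite{He1} for any
coquasitriangular Hopf algebra.

\begin{theorem}[\cite{He1} Thm.~3]
\label{thher}
Suppose that
\begin{equation}
\label{prop}
\mbox{a square matrix over $\cX$ which is invertible over $\cH$ is so over
$\cX$.}
\end{equation}
Let $b^1,\dots,b^M$ and $e^1,\dots,e^M$ be bases of subcomodules of $\cX$,
with $\Delta(e^i)=\sum_j\pi^i_j\ox e^j$, and let $\nu$ be a covariant algebra
endomorphism of $\cX$. Put
\begin{equation}
\label{chi}
\chi^i(a)=r(b^i\ox\nu(a))-\e(b^i)\,\e(a),\qquad
\chi=\bigl(\chi^i(e^j)\bigr)_{i,j}.
\end{equation}
If $\chi$ is invertible, there is a unique calculus with left module basis
$\de e^1,\dots,\de e^M$ and
$\de a=\sum_{i,j,k}a_{(1)}\,\chi^k(a_{(2)})\,(\chi^{-1})_{jk}\,S(\pi^j_i)
\,\de e^i$.
\end{theorem}

Applying $\e$ to the coefficients, one sees that the tangent space of this
calculus is $\Lin\{\chi^1,\dots,\chi^M\}$.

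Now let $\cB\subset\cU$ be a $*$-subalgebra with
$\Delta(\cB)\subset\cB\ox\cU$. It acts semisimply on every $V(\lambda)$. For
$t\in Z$ we put
\begin{equation}
\label{semiinv}
\cX^t=\{b\in\cH\;|\;\xi\la b=t(\xi)\,b\mbox{ for all }\xi\in\cB\},\qquad
\cX^t_\lambda=\cX^t\cap\cH_\lambda .
\end{equation}
These are left coideals, and $\cX=\cX^\e$ is a subalgebra. A weight $\lambda$
is \emph{spherical} if $\cX_\lambda\neq0$. Both $x\in\cX$ and $\xi\in\cB$ act
on $f\in\cX'$, by
\begin{equation}
\label{actions}
(xf)(a)=f(ax),\qquad(\xi f)(a)=f(a\ra\xi).
\end{equation}

\begin{theorem}[\cite{He2}, \cite{HK1} Cor.~5; see \cite{HK4} Sect.~2]
\label{thtan}
For $\cX=\cX^\e$ the map $\Gamma\mapsto\dC\e\oplus T_\Gamma$ is a bijection
from the $n$-dimensional calculi onto the $(n+1)$-dimensional subspaces of
$\cX'$ which contain $\e$ and are stable under \eqref{actions}. A relation
$\sum_ka_k\,\de b_k=0$ holds in $\Gamma$ if and only if
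$\sum_ka_k\,b_{k(1)}\,f(b_{k(2)})=0$ for all $f\in T_\Gamma$.
\end{theorem}

In this situation a homomorphism of covariant left $\cX$-modules is bijective
as soon as it is so modulo $\cX^+$ (\cite{MS} Thm.~2.2 and \cite{Ta} Thm.~1).
Hence $T_\Gamma=T_{\Gamma_1}\oplus\dots\oplus T_{\Gamma_k}$ implies
$\Gamma=\Gamma_1\oplus\dots\oplus\Gamma_k$.

We say that $\cB$ and $\cX$ are \emph{of symmetric type} if
\begin{itemize}
\item[(S1)] for every $i$ there is an element
$B_i\in\cB\cap(F_i+\cU^{\geq0})$, and
\item[(S2)] the spherical weights and the $\mu\in P$ with $K_{\pm\mu}\in\cB$
together span $P\ox\dR$.
\end{itemize}
Nothing else about quantum symmetric spaces enters the classification. The
arguments in the next lemma are standard (cf.~\cite{Le2,MS}).

\begin{lemma}
\label{lembasic}
Suppose that $\cB$ satisfies {\rm(S1)}.
\begin{enumerate}
\item An element $b\in\cH$ lies in $\cX^t$ if and only if
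$S^{-1}(\rho_t(\xi))\la b=\e(\xi)\,b$ for all $\xi\in\cB$. Moreover
$\cX^*=\cX$.
\item The map $\ell$ is injective on $\cX$. A nonzero $v\in V(\lambda)$ with
$\xi v=t(\xi)v$ for all $\xi\in\cB$ has a nonzero lowest weight component.
Each $\cX^t_\lambda$ is zero or an irreducible comodule.
\item The spherical weights are closed under sums and under
$\lambda\mapsto\lambda^*$. For spherical $\lambda$ there is
$x_\lambda\in\cX_{\lambda^*}$ with $\ell(x_\lambda)=K_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Apply $S^{-1}(\xi_{(2)})\,\xi_{(1)}=\e(\xi)1$ to $b$ for one direction and
$\xi_{(2)}\,S^{-1}(\rho_t(\xi_{(1)}))=t(\xi)1$ for the other, using
$\xi_{(1)}\in\cB$. For $b\in\cX$ it follows that
$\xi\la b^*=(S^{-1}(\xi^*)\la b)^*=\e(\xi)\,b^*$.

2. The product $B_{i_1}\cdots B_{i_n}$ differs from $F_{i_1}\cdots F_{i_n}$
by a left $\cU^{\geq0}$-linear combination of shorter words in the $F_i$. By
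induction $\cU=\cU^{\geq0}\cB$. An element of $\cX$ which vanishes on
$\cU^{\geq0}$ is therefore zero. Further, $\cU^{\geq0}v=\cU v=V(\lambda)$, so
the lowest weight component of $v$ is nonzero. In particular $v$ is unique up
to a scalar, and $\cX^t_\lambda=\{c_{f,v}\;|\;f\in V(\lambda)'\}$.

3. If $v\in V(\lambda)$ and $w\in V(\mu)$ are nonzero and $\cB$-invariant,
then $v\ox w$ is invariant, and its image in $V(\lambda+\mu)$ is nonzero by
part 2. Also $\cX_\lambda^*=\cX_{\lambda^*}$. Finally let
$0\neq v\in V(\lambda^*)$ be invariant, and let $f$ be the functional
supported on the lowest weight space, of weight $-\lambda$, with $f(v)=1$.
Then $x_\lambda=c_{f,v}$ satisfies
$\langle eK_\mu,x_\lambda\rangle=\e(e)\,q^{-(\mu,\lambda)}
=\tau(eK_\mu,K_\lambda)$ for $e\in\cU^+$.
\end{proof}

\subsubsection*{Example 1: Quantum 2-sphere}

Let $\fg=\mathfrak{sl}_2$, identify $P$ with the integers, and put
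$[p]=(q^p-q^{-p})/(q-q^{-1})$ for $p\in\dR$. The self-adjoint element
\begin{displaymath}
B_1=F_1+K_1^{-1}E_1+q^{-1/2}\,[p]\,K_1^{-1}
\end{displaymath}
generates a right coideal subalgebra $\cB$, and $\cX$ is a nonstandard
Podle\'s sphere. The eigenvalues of $B_1$ on $V(n)$ are $q^{-1/2}[p+n-2k]$,
$k=0,\dots,n$ (cf.~\cite{Kw}). So the spherical weights are the even $n$, and
$\cX$ is of symmetric type.

\subsubsection*{Example 2: Quantum symmetric spaces}

Let $\theta$ be an involution of $\fg$ in maximally split position, $\Theta$
the induced involution of $P$, and $\Sigma$ the system of nonzero restricted
roots $(\alpha-\Theta\alpha)/2$. In the conventions of \cite{Ko}, Letzter's
coideal subalgebra $\cB$ is generated by the $E_j$, $F_j$ with
$\Theta\alpha_j=\alpha_j$, the $K_\mu$ with $\mu$ in the fixed lattice
$Q^\Theta$, and, for the remaining $i$, by
\begin{displaymath}
B_i=F_i+c_i\,Y_i\,K_i^{-1}+s_i\,K_i^{-1}.
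\end{displaymath}
Here $Y_i\in\cU^+$ is a root vector of weight $-\Theta\alpha_i$, and
$c_i\neq0$, $s_i$ are parameters, subject to the conditions of \cite{Ko,Le2}.
They are called \emph{standard} if all $s_i=0$. By a \emph{compact quantum
symmetric space} we mean $\cX$ for any parameters with $\cB^*=\cB$. Such
parameters exist for every $\theta$, cf.~\cite{Le2} Thm.~3.1 and \cite{DM}
Sect.~4.

Condition (S1) is evident. The classical spherical weights form the monoid
$2P^+(\Sigma)$. It consists of the $\lambda\in P^+$ such that
$\Theta\lambda=-\lambda$ and $(\lambda,\alpha_i^\vee)$ is even whenever
$\Theta\alpha_i=-\alpha_i$. For indeterminate $q$ and all parameters,
$V(\lambda)$ has a nonzero $\cB$-invariant vector if
$\lambda\in2P^+(\Sigma)$ (\cite{Le2} Thm.~3.4). This persists at our value of
$q$, because it amounts to the vanishing of minors of a matrix of Laurent
polynomials. As $2P^+(\Sigma)$ spans the $(-1)$-eigenspace of $\Theta$,
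condition (S2) holds. Thus \emph{every compact quantum symmetric space is of
symmetric type}.

For standard parameters no further spherical weights appear. Let
$0\neq v\in V(\lambda^*)$ be invariant, and let $v_0\neq0$ be its component
of weight $-\lambda$. Invariance under the $K_\mu$ gives
$\Theta\lambda=-\lambda$. If $\Theta\alpha_i=-\alpha_i$, then $B_i$
annihilates the component of $v$ in the simple
$U_{q_i}(\mathfrak{sl}_2)$-summand generated by $v_0$. There $B_i$ is a
tridiagonal matrix with zero diagonal and nonzero adjacent entries. Being
singular, it has odd size, so $(\lambda,\alpha_i^\vee)$ is even.

\section{Construction}
\label{constr}

On $\cU^-$ the positivity used in the following lemma is well known, as is
the description of the pairing as a limit of scalar products on highest
weight modules (cf.~\cite{Lu}). We give the argument in full, since the signs
and the Cartan part matter.

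\begin{lemma}
\label{lempos}
For $a\in\cH$ one has $r(a^*\ox a)\geq0$, with equality exactly if
$\ell(a)=0$. Moreover $r(a^*\ox a)\geq|\e(a)|^2$, with equality exactly if
$\ell(a)\in\dC1$.
\end{lemma}

\begin{proof}
The second assertion is the first one for $a-\e(a)1$. By \eqref{rform},
$r(a^*\ox a)$ is the complex conjugate of
$\langle\ell(a)^*,a\rangle=\tau(\ell(a)^*,\ell(a))$. So we have to show that
the form $\tau(y^*,y')$ on $\cU^{\leq0}$ is positive definite. It is
nondegenerate and different weights are orthogonal. Hence it suffices to
prove semidefiniteness in a fixed weight $-\beta$.

Let $I=(i_1,\dots,i_n)$ and $J=(j_1,\dots,j_n)$ run through the words whose
simple roots add up to $\beta$. Put $F_J=F_{j_1}\cdots F_{j_n}$ and
$m(I,J)=\tau(E_{i_n}\cdots E_{i_1},F_J)$. We have
$F_I^*=c\,E_{i_n}\cdots E_{i_1}K_{-\beta}$, where
$c=q^{-\sum_{k\leq l}(\alpha_{i_k},\alpha_{i_l})}$ depends only on $\beta$.
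Therefore
\begin{equation}
\label{gram}
\tau\bigl((K_\mu F_I)^*,K_{\mu'}F_J\bigr)=c\;q^{-(\mu,\mu')}\,m(I,J).
\end{equation}
The kernel $q^{-(\mu,\mu')}=\sum_k(\log q^{-1})^k(\mu,\mu')^k/k!$ is positive
semidefinite, because $q<1$. It remains to show the same for $m$.

Write $i=i_1$, and let $J_k$ be $J$ without its $k$-th letter, likewise
$I_1$. The rules for $\tau$ give
\begin{equation}
\label{rec}
m(I,J)=\frac{q^{(\alpha_i,\beta-\alpha_i)}}{q_i^{-1}-q_i}
\sum_{k:\,j_k=i}q^{-(\alpha_i,\,\alpha_{j_1}+\dots+\alpha_{j_{k-1}})}
\,m(I_1,J_k).
\end{equation}
Let $v\in V(\lambda)$ be a highest weight vector of length $1$, and let
$m_\lambda$ be the Gram matrix of the vectors $E_{j_1}^*\cdots E_{j_n}^*v$.
We have
\begin{displaymath}
E_iE_j^*=q^{-(\alpha_i,\alpha_j)}E_j^*E_i
+\delta_{ij}\,(1-K_i^2)/(q_i^{-1}-q_i).
\end{displaymath}
If all $(\lambda,\alpha_i)$ tend to infinity, the eigenvalue of $K_i^2$ in
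weight $\lambda-\gamma$ tends to $0$ for fixed $\gamma$. By induction on $n$,
the matrices $m_\lambda$ then converge to a matrix $m_\infty$ which satisfies
\eqref{rec} without the factor $q^{(\alpha_i,\beta-\alpha_i)}$. Thus
$m=q^{\sum_{k<l}(\alpha_{i_k},\alpha_{i_l})}\,m_\infty$, and this factor
again depends only on $\beta$. So $m$ is positive semidefinite, and so is the
Kronecker product \eqref{gram}.
\end{proof}

It is noted in \cite{He1} that $\chi$ cannot be invertible if the $\chi^i$
are linearly dependent. For $*$-algebras and $e^i=(b^i)^*$ this is the only
obstruction, and it can be read off from the extremal weight vectors.

\begin{theorem}
\label{thpos}
Let $\cX$ be any $*$-subalgebra and left coideal of $\cH$. Then
\eqref{prop} holds. Let $b^1,\dots,b^M$ be a basis of a subcomodule of $\cX$,
$e^i=(b^i)^*$ and $\cE=\Lin\{e^1,\dots,e^M\}$. For $\nu=\id$ the matrix
$\chi$ in \eqref{chi} is positive semidefinite, and the following conditions
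are equivalent:
\begin{itemize}
\item[\rm(a)] $\chi$ is invertible;
\item[\rm(b)] $\chi^1,\dots,\chi^M\in\cX'$ are linearly independent;
\item[\rm(c)] $1\notin\cE$, and $\e(a)\neq0$ for every nonzero weight vector
$a$ of the right module $\cE$ with $a\ra E_i=0$ for all $i$.
\end{itemize}
If they hold, $\chi$ is also invertible for every covariant algebra
endomorphism $\nu$ which acts on $\cE$ as a scalar of modulus $1$. If $\cX$
is of symmetric type, they hold whenever $1\notin\cE$.
\end{theorem}

\begin{proof}
Give $\cH$ the scalar product $h(a^*b)$, where $h$ is the Haar state. The
$\cH_\lambda$ are finite-dimensional and mutually orthogonal, and
$\cX=\bigoplus_\lambda\cX\cap\cH_\lambda$. So there is an orthogonal
projection $\cH\to\cX$, and it is left $\cX$-linear because $\cX^*=\cX$ (such
a splitting appears in \cite{Ch}). Let $x$ be a matrix over $\cX$ with
inverse $y$ over $\cH$, and let $y'$ be the entrywise projection of $y$. Then
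$xy'=1$, hence $y'=y$. This proves \eqref{prop}.

For $a=\sum_jz_je^j$ we have
\begin{displaymath}
\sum_{i,j}\bar z_i\,\chi^i(e^j)\,z_j=r(a^*\ox a)-|\e(a)|^2 .
\end{displaymath}
By Lemma \ref{lempos}, $\chi$ is positive semidefinite with null space
$\cE_0=\{a\in\cE\;|\;\ell(a)\in\dC1\}$. Clearly (a) implies (b). If
$a\in\cE_0$, the Cauchy--Schwarz inequality for the semidefinite form
$r(a^*\ox a')-\overline{\e(a)}\,\e(a')$ on $\cH$ gives
$\sum_i\bar z_i\chi^i=0$. So (b) implies (a).

If $1\in\cE$, both (a) and (c) fail. Otherwise (a) says that $\ell$ is
injective on $\cE\oplus\dC1$; for symmetric type this is true by Lemma
\ref{lembasic}. In general the kernel of $\ell$ on $\cE\oplus\dC1$ is stable
under the right action of $\cU^{\geq0}$. If it is nonzero, it contains a
nonzero weight vector $a$ with $a\ra E_i=0$ for all $i$. Any such vector of
$\cE\oplus\dC1$ is constant or lies in $\cE$, and it vanishes on
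$\cU^{\geq0}$ exactly if $\e(a)=0$. Hence (a) is equivalent to (c).

Finally let $\nu$ act on $\cE$ as $\zeta$, $|\zeta|=1$. A null vector
$a\in\cE$ of the corresponding matrix satisfies
$\zeta\,r(a^*\ox a)=|\e(a)|^2$. Taking absolute values we get
$a\in\cE_0=0$.
\end{proof}

\section{Classification}
\label{class}

In this section $\cB$ and $\cX$ are of symmetric type. For $x\in\cX$ and
$\xi\in\cB$ the second equation in \eqref{ell} reads
\begin{equation}
\label{cross}
\ell(x)\,\xi=\xi_{(1)}\,\ell(x\ra\xi_{(2)}).
\end{equation}
Hence $\cA=\Lin(\cB\,\ell(\cX))$ is a subalgebra of $\cU$. By the first
equation in \eqref{ell} it is a right coideal. Up to conventions,
\eqref{cross} is the defining relation of the Drinfeld double of a coideal
studied in \cite{DD,DC}, and $\cA$ is a variant of the quantum Iwasawa
decomposition (cf.~\cite{Le1,Ko}).

\begin{lemma}
\label{lemmod}
There is a left $\cA$-module structure on $\cX'$ in which $\ell(x)$ and $\xi$
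act as $x$ and $\xi$ do in \eqref{actions}.
\end{lemma}

\begin{proof}
Define a map $j$ from $\cX$ to the right $\cU$-module $\cU/\cB^+\cU$ by
$j(a)=\ell(a)+\cB^+\cU$. Then $j(a)\,\ell(x)=j(ax)$, and
$j(a)\,\xi=j(a\ra\xi)$ by \eqref{cross}. Suppose $j(a)=0$. By \eqref{rform}
and Lemma \ref{lembasic}.1 we have $r(b\ox a)=0$ for all $b\in\cX$, in
particular for $b=a^*$. Lemma \ref{lempos} gives $\ell(a)=0$, and Lemma
\ref{lembasic}.2 gives $a=0$. So $j$ identifies $\cX$ with a right
$\cA$-submodule of $\cU/\cB^+\cU$, and we pass to the dual.
\end{proof}

Let $\cK$ be the set of all $K_{\lambda+\mu}$ with $\lambda$ spherical and
$K_{\pm\mu}\in\cB$. By Lemma \ref{lembasic}.3 it is a commutative monoid
contained in $\cA$. We invert it, as Joseph and Letzter \cite{JL} do with the
grouplike elements in the locally finite part of $\cU$, and obtain the linear
subspace
\begin{displaymath}
\tA=\{K^{-1}u\;|\;K\in\cK,\ u\in\cA\}\subset\cU .
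\end{displaymath}

\begin{lemma}
\label{lemloc}
\begin{enumerate}
\item $\tA$ is a subalgebra and right coideal of $\cU$. It is spanned by
weight vectors and contains all $F_i$ and $F_i^*$.
\item $\Lambda=\{\mu\in P\;|\;K_\mu\in\tA\}$ is a subgroup of finite index,
and $\cU=\bigoplus_{\mu\in P/\Lambda}K_\mu\tA$. If $t\in Z$ and $t(K_\mu)=1$
for all $\mu\in\Lambda$, then $\rho_t$ is the identity on $\tA$.
\item The action of $\cA$ on any finite-dimensional left module extends
uniquely to $\tA$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $u=\sum_\gamma u_\gamma\in\cA$ have $n$ nonzero weight components. By
(S2) there is $K=K_\mu\in\cK$ for which the $n$ numbers $(\mu,\gamma)$ are
distinct. The elements
\begin{displaymath}
K^{n-1-k}\,u\,K^k=\sum_\gamma q^{-k(\mu,\gamma)}\,K^{n-1}u_\gamma,\qquad
k=0,\dots,n-1,
\end{displaymath}
lie in $\cA$. Inverting a Vandermonde matrix we find $K^{n-1}u_\gamma\in\cA$.
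Thus $\tA$ is spanned by the $K^{-1}u$ with $K\in\cK$ and $u\in\cA$ a weight
vector. A product of two such elements is again of this form. The coideal
property is inherited from $\cA$. Finally, $F_i$ and $F_i^*$ are weight
components of $B_i$ and $B_i^*$.

2. The set $\Lambda$ is a submonoid of $P$, and by (S2) it contains a
subgroup of finite index. So it is a subgroup. It contains $2Q$, since
\begin{displaymath}
F_i^*F_i-q_i^2\,F_iF_i^*=(1-K_i^{-2})/(q_i-q_i^{-1}).
\end{displaymath}
Therefore $Z_0=\{t\in Z\;|\;t(K_\mu)=1\mbox{ for }\mu\in\Lambda\}$ is the
whole character group of $P/\Lambda$, and $\cU$ is the direct sum of the
eigenspaces
\begin{displaymath}
\cU_{[\mu]}=\{u\;|\;\rho_t(u)=t(K_\mu)\,u\mbox{ for all }t\in Z_0\},\qquad
\mu\in P/\Lambda .
\end{displaymath}
They are right coideals, as $\Delta\circ\rho_t=(\rho_t\ox\id)\circ\Delta$. By
part 1 and $\rho_t(u)=\sigma_t(u_{(1)})\,t(u_{(2)})$, the space $\tA$ is
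stable under $\rho_t$, so it is the sum of the right coideals
$\tA\cap\cU_{[\mu]}$. A nonzero right coideal of a pointed coalgebra contains
a grouplike element. Hence $\tA\cap\cU_{[\mu]}=0$ unless $\mu\in\Lambda$,
that is, $\tA\subset\cU_{[0]}$. On the other hand $\sum_\mu K_\mu\tA$ is a
subalgebra containing the generators of $\cU$. Since
$K_\mu\tA\subset\cU_{[\mu]}$, both assertions follow.

3. We first show that the two-sided ideal $\mathcal J$ of $\cA$ generated by
any element of $\cK$ is $\cA$. We may take this element to be
$K_\lambda=\ell(x_\lambda)$ with $\lambda$ spherical. Put $W_0=\dC x_\lambda$
and $W_{n+1}=W_n+\sum_iW_n\ra F_i$. These spaces are stable under the right
action of $\cU^{\geq0}$, and they exhaust the simple module
$\cX_{\lambda^*}$. By (S1),
\begin{displaymath}
\Delta(B_i)-1\ox F_i\in(\cB\ox\cU)\cap(\cU\ox\cU^{\geq0})=\cB\ox\cU^{\geq0}.
\end{displaymath}
For $x\in W_n$, equation \eqref{cross} now gives
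$\ell(x\ra F_i)\in\ell(x)\,B_i+\Lin(\cB\,\ell(W_n))$. By induction
$\ell(\cX_{\lambda^*})\subset\mathcal J$. Let $v\in V(\lambda^*)$ be an
invariant unit vector and $y_k=c_{f_k,v}$, where the $f_k$ are the
coordinates in an orthonormal basis. Then $\sum_ky_k^*y_k=1$ by unitarity,
and $y_k^*\in\cX$. So $1\in\mathcal J$.

By part 1, $\tA$ is the left ring of fractions of $\cA$ with respect to
$\cK$. In particular, for $u\in\cA$ and $K\in\cK$ there are $u'\in\cA$ and
$K'\in\cK$ with $K'u=u'K$. In a finite-dimensional $\cA$-module the vectors
annihilated by some element of $\cK$ therefore form a submodule. A single
$K\in\cK$ annihilates this submodule, hence so does the ideal generated by
$K$, and the submodule is zero. Thus $\cK$ acts by invertible operators, and
the universal property of rings of fractions applies.
\end{proof}

We call $t,t'\in Z$ \emph{equivalent} if they agree on $\cB$ and
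$\nu_t=\nu_{t'}$ on $\cX$. Since $t\circ\ell=\e\circ\nu_t$, this means that
they agree on $\cA$. The class of $t$ is denoted by $[t]$.

\begin{lemma}
\label{lemss}
Every finite-dimensional $\cA$-module is a direct sum of modules
$V(\lambda)^t$. These are simple over $\cA$, and
$V(\lambda)^t\cong V(\lambda')^{t'}$ exactly if $\lambda=\lambda'$ and
$[t]=[t']$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemloc}.3 the algebras $\cA$ and $\tA$ have the same
finite-dimensional modules, submodules and homomorphisms. The $K_\mu$,
$\mu\in\Lambda$, separate the weights of $V(\lambda)^t$. An $\tA$-submodule
is thus spanned by weight vectors and stable under $F_i$ and $K_i^{-1}E_i$,
so it is a $\cU$-submodule. This proves simplicity.

If $N$ is a finite-dimensional $\tA$-module, then by Lemma \ref{lemloc}.2 the
$\cU$-module $\cU\ox_{\tA}N$ is finite-dimensional and contains $N$. It is a
direct sum of modules $V(\lambda)^t$, which are simple over $\tA$. Hence $N$
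is such a sum as well.

On the line in $V(\lambda)^t$ annihilated by all $F_i^*$, the element $K_\mu$
acts as $t(K_\mu)\,q^{(\mu,\lambda)}$, where $|t(K_\mu)|=1$. So the
$\tA$-module determines $\lambda$ and the $t(K_\mu)$, $\mu\in\Lambda$. By
Lemma \ref{lemloc}.2 it determines $t=\e\circ\rho_t$ on $\tA$. Conversely,
$[t]=[t']$ implies $\rho_t=\rho_{t'}$ on the right coideal $\cA$.
\end{proof}

\begin{theorem}
\label{thmain}
Let $\cX$ be of symmetric type, for instance a compact quantum symmetric
space. Let $\Pi$ be the set of pairs $([t],\lambda)\neq([\e],0)$ with
$t\in Z$, $\lambda\in P^+$ and $\cX^t_\lambda\neq0$. For each of them there
is a calculus $\Gamma(t,\lambda)$ of dimension $\dim V(\lambda)$ whose
tangent space consists of the functionals
\begin{displaymath}
a\mapsto r(b\ox\nu_t(a))-\e(b)\,\e(a),\qquad b\in\cX^t_\lambda .
\end{displaymath}
It is irreducible, i.~e. it has no nonzero proper quotient calculus. The map
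\begin{displaymath}
\Phi\mapsto\bigoplus_{([t],\lambda)\in\Phi}\Gamma(t,\lambda)
\end{displaymath}
is a bijection from the finite subsets of $\Pi$ onto the finite-dimensional
calculi on $\cX$. Each of these calculi is inner, i.~e. it contains an
element $\omega$ with $\de a=\omega\,a-a\,\omega$ for all $a\in\cX$.
\end{theorem}

\begin{proof}
By Theorem \ref{thtan} and Lemma \ref{lemmod} we have to find the
finite-dimensional $\cA$-submodules of $\cX'$ containing $\e$. By Lemma
\ref{lemss} they are semisimple, so we look for the simple submodules.

Fix $t$ and $\lambda$. For $b\in\cH_\lambda$ put
$g_b(u)=\langle S^{-1}(\rho_t(u)),b\rangle$. The map $b\mapsto g_b$ is a
bijection onto the space of matrix coefficients of $V(\lambda^*)^t$, and
\begin{equation}
\label{gb}
g_b(u'u)=g_{b\ra S^{-1}(\rho_t(u))}(u')=g_{S^{-1}(\rho_t(u'))\la b}(u).
\end{equation}
By Lemma \ref{lembasic}.1, $g_b$ vanishes on $\cB^+\cU$ exactly if
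$b\in\cX^t_\lambda$. For such $b$ define $f_b\in\cX'$ by
\begin{displaymath}
f_b(a)=g_b(\ell(a))=r(b\ox\nu_t(a)),
\end{displaymath}
and let $T(t,\lambda)=\{f_b\;|\;b\in\cX^t_\lambda\}$. This space depends only
on $[t]$ and $\lambda$. If $\cX^t_\lambda\neq0$, the rule
$u\,b=b\ra S^{-1}(\rho_t(u))$ makes $\cX^t_\lambda$ a copy of
$V(\lambda^*)^t$, and $b\mapsto f_b$ is $\cA$-linear by \eqref{gb} and the
proof of Lemma \ref{lemmod}. This map is nonzero, since $f_b(1)=\e(b)$ and
$\e$ does not vanish on a nonzero left coideal. So
$T(t,\lambda)\cong V(\lambda^*)^t$ is a simple submodule.

Conversely, let $N\subset\cX'$ be a submodule isomorphic to $V(\lambda^*)^t$.
Extend the action on $N$ to $\cU$ by such an isomorphism. For $f\in N$ the
function $g(u)=(uf)(1)$ is a matrix coefficient of $V(\lambda^*)^t$. It
vanishes on $\cB^+\cU$, because $(\xi f')(1)=\e(\xi)\,f'(1)$ for all
$f'\in\cX'$. So $g=g_b$ with $b\in\cX^t_\lambda$, and
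$f(a)=(\ell(a)f)(1)=f_b(a)$. Hence $N=T(t,\lambda)$.

The finite-dimensional simple submodules of $\cX'$ are thus $\dC\e=T(\e,0)$
and the $T(t,\lambda)$ indexed by $\Pi$. They are pairwise nonisomorphic by
Lemma \ref{lemss}. The submodules we seek are therefore exactly the spaces
\begin{displaymath}
T=\dC\e\oplus T_\Phi,\qquad
T_\Phi=\bigoplus_{([t],\lambda)\in\Phi}T(t,\lambda),
\end{displaymath}
with $\Phi\subset\Pi$ finite. The tangent space belonging to $T$ is
$\{f-f(1)\,\e\;|\;f\in T_\Phi\}$. Theorem \ref{thtan} and the statement
following it now give all assertions except the last.

For the last one, note that the canonical map $\cX\to T'$ is a surjection of
right $\cB$-modules, and that $\cX$ is semisimple. The functional on $T$
which is $1$ on $\e$ and $0$ on $T_\Phi$ is $\cB$-invariant. It therefore
lifts to $z\in\cX$ with
\begin{displaymath}
z\ra\xi=\e(\xi)\,z\quad(\xi\in\cB),\qquad\e(z)=1,\qquad
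f(z)=0\quad(f\in T_\Phi).
\end{displaymath}
From $z\ra S(\xi)=z\ra\xi_{(1)}S(\xi_{(2)})=\e(\xi)\,z$ we get
$S(z_{(1)})\ox z_{(2)}\in\cX\ox\cX$. Put $\omega=-S(z_{(1)})\,\de z_{(2)}$.
By the Leibniz rule
\begin{displaymath}
\omega\,a-a\,\omega-\de a
=a\,S(z_{(1)})\,\de z_{(2)}-S(z_{(1)})\,\de(z_{(2)}a).
\end{displaymath}
We test the right-hand side, as in Theorem \ref{thtan}, with
$f_0=f-f(1)\,\e$, $f\in T_\Phi$. The result is
$a\,f_0(z)-a_{(1)}\,f_0(za_{(2)})$. As $T_\Phi$ is stable under $\cX$, we
have $f(zx)=0$ and $f_0(zx)=-f(1)\,\e(x)$ for all $x\in\cX$. So the result is
zero.
\end{proof}

In particular there are only finitely many calculi of each dimension. For
most spaces the twist by $t$ is already contained in Theorem \ref{thher}. Let
$\Aut\cX$ be the group of covariant algebra automorphisms of $\cX$.

\begin{corollary}
\label{correg}
Suppose in addition that $\cX^t=0$ unless $t=\e$ on $\cB$. Then
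$[t]\mapsto\nu_t$ identifies $\Pi$ with the set of pairs
$(\nu,\lambda)\neq(\id,0)$, where $\nu\in\Aut\cX$ and $\lambda$ is spherical.
\begin{enumerate}
\item For $\lambda\neq0$, a basis $b^i$ of $\cX_\lambda$ and $e^i=(b^i)^*$,
the hypotheses of Theorem \ref{thher} hold, and the resulting calculus is
$\Gamma(\nu,\lambda)$. The calculus $\Gamma(\nu,0)$ is one-dimensional and
is realized by $\de a=\nu(a)-a$.
\item If the differentials of a basis of some irreducible subcomodule form a
left module basis of a calculus, then this calculus is irreducible and arises
from Theorem \ref{thher}.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $t=\e$ on $\cB$. Then $\sigma_t(\xi)=\xi_{(1)}\,t^{-1}(\xi_{(2)})\in\cB$
for $\xi\in\cB$. Since $\e\circ\sigma_t=\e$ and
$\xi\la\nu_t(a)=\nu_t(\sigma_t(\xi)\la a)$, the map $\nu_t$ restricts to an
element of $\Aut\cX$ of finite order. Conversely, for $\nu\in\Aut\cX$ the
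line through $\e\circ\nu$ is stable under \eqref{actions}. By the preceding
proof it is some $T(t,0)$. Then $t=\e$ on $\cB$ and
$\e\circ\nu=\e\circ\nu_t$, so $\nu=\nu_t$ by covariance.

By Schur's lemma $\nu$ acts on $\cX_{\lambda^*}$ as a root of unity. Part 1
follows from Theorems \ref{thpos} and \ref{thtan} by comparing tangent
spaces.

In part 2 let $e^1,\dots,e^M$ be the given basis and $\cX_\mu$ its span.
Restriction is an isomorphism of $\cB$-modules
$T_\Gamma\to\cX_\mu'\cong V(\mu)$, and $T_\Gamma\cong T_\Phi$ over $\cB$.
Each summand of $T_\Phi$ has the nonzero invariant functional
$f\mapsto f(1)$. By semisimplicity and Lemma \ref{lembasic}.2, $V(\mu)$ has
only one invariant functional up to a scalar. So
$\Gamma=\Gamma(\nu,\lambda)$ for a single pair. The functionals \eqref{chi}
for a basis $b^i$ of $\cX_\lambda$ form a basis of $T_\Gamma$, and hence
$\bigl(\chi^i(e^j)\bigr)$ is invertible.
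\end{proof}

\begin{proof}[Remark]
The condition $\cB^*=\cB$ cannot be omitted. On the spaces $T(t,\lambda)$ the
algebra $\cX$ acts through $\cU^{\leq0}$, hence by triangular matrices. The
exceptional calculus of \cite{He1} on the quantum sphere with the negative
parameter $c(3)$ comes instead from an irreducible 3-dimensional
representation of $\cX$. We make no claim for such parameters, for nonreal
$q$, or for calculi of infinite dimension.
\end{proof}

\subsubsection*{Example 1: Quantum 2-sphere}

There are two classes $[t]$, distinguished by $t(K_1)=\pm1$, and
$t(B_1)=\pm q^{-1/2}[p]$. The class $[\e]$ gives one irreducible calculus in
each of the dimensions $3,5,7,\dots$ For the other class $\cX^t_n\neq0$ means
that $-p=p+n-2k$ for some $0\leq k\leq n$. So there is a second series
exactly if $2p$ is an integer, with the dimensions $2|p|+1,\,2|p|+3,\,\dots$
This recovers, for these real parameters, the list of Heckenberger and Kolb
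\cite{HK2}, who allow complex parameters as well. It also shows that the
spaces $\cX^t\neq\cX$ are needed in Theorem \ref{thmain}.

\subsubsection*{Example 2: Quantum symmetric spaces}

Let the parameters be standard and suppose $\cX^t\neq0$. For
$\mu\in Q^\Theta$ the root of unity $t(K_\mu)$ is an eigenvalue of $K_\mu$ on
some $V(\lambda)$, so it is $1$. On the other generators of $\cB$ both $t$
and $\e$ vanish. Hence Corollary \ref{correg} applies, and the relevant $t$
are the characters of $P/(2Q+Q^\Theta)$.

By Lemma \ref{lembasic}.2, $\nu_t$ acts on $\cX_{\lambda^*}$ as
$t(K_\lambda)$. So $\Aut\cX$ is the group of those characters of
$2P(\Sigma)$ which are trivial on $2P(\Sigma)\cap(2Q+Q^\Theta)$. This
intersection is $(1-\Theta)Q=2Q(\Sigma)$. Indeed, if
$\lambda=2\alpha+\mu$ with $\alpha\in Q$, $\mu\in Q^\Theta$ and
$\Theta\lambda=-\lambda$, then $\lambda=\alpha-\Theta\alpha$; conversely
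$\alpha-\Theta\alpha=2\alpha-(\alpha+\Theta\alpha)$. We arrive at
\begin{displaymath}
\Pi=\bigl({\rm Hom}(P(\Sigma)/Q(\Sigma),\dC^\x)\x2P^+(\Sigma)\bigr)
\setminus\{(1,0)\}.
\end{displaymath}
For $\SU(N)/\SO(N)$, for instance, an irreducible calculus is labelled by an
$N$-th root of unity and a weight in $2P^+$.

It follows that \emph{for an irreducible symmetric pair and standard
parameters no calculus has the classical dimension} $n=\dim\fg/\fg^\theta$. A
nontrivial spherical $\fg$-module with invariant vector $v$ contains
$\dC v\oplus\fg v$, and $\fg v\cong\fg/\fg^\theta$. So
$\dim\Gamma(\nu,\lambda)>n$ for $\lambda\neq0$. The calculi $\Gamma(\nu,0)$
together have only the dimension
$|P(\Sigma)/Q(\Sigma)|-1\leq{\rm rank}\,\Sigma<n$.

We finally return to the series left open in \cite{He1}:
\begin{gather*}
\SO(N)/\U(N/2),\qquad\SO(N)/(\SO(L)\x\SO(N-L)),\\
\SP(N)/\U(N/2),\qquad\SP(N)/(\SP(L)\x\SP(N-L)),\\
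\U(N)/(\U(L)\x\U(N-L)).
\end{gather*}
Their quantizations belong to Letzter's family (cf.~\cite{Le1} Sect.~6). A
Hopf algebra automorphism rescaling the $E_i$ and $F_i$ preserves $r$, and so
does not change $\chi$. We consider the compact forms, that is, the
parameters for which $\cB^*=\cB$ after such a rescaling. In \cite{He1} one
takes $\nu=\id$ and for $b^i=e^i$ a basis of the nonconstant part $\cE$ of the
span of the quadratic invariants. Its constituents occur in the tensor square
of the vector representation of $\SO(N)$ or $\SP(N)$, or, in the last case,
are adjoint representations. They are all self-dual, and $\cX$ is
multiplicity free, so $\cE^*=\cE$. Up to a change of basis $\chi$ is thus the
matrix of Theorem \ref{thpos}. It is invertible for all five series and all
$0<q<1$. By the argument in \cite{He1}, the resulting calculi are the
subcalculi of the standard bicovariant ones.

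\end{document}
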